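\documentclass{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\gra}{\mathfrak a}
\newcommand{\grp}{\mathfrak p}
\newcommand{\scrC}{\mathscr C}
\newcommand{\scrL}{\mathscr L}
\newcommand{\scrS}{\mathscr S}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\den}[1]{\lVert #1\rVert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\title[Regular lattices of bounded rank]{Totally real fields admitting regular quadratic lattices of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

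\begin{document}

\begin{abstract}
A totally positive definite quadratic lattice over a totally real field is regular if it represents every totally positive element that it represents locally. Kala and Park recently showed that the real quadratic fields admitting a regular lattice of rank between $4$ and $m$ have density zero, assuming the generalized Riemann hypothesis and a conjecture on class numbers. For $m\le 7$ they proved finiteness among the real quadratic fields of narrow class number one. We remove all of these hypotheses. In every fixed degree, only finitely many totally real fields admit a regular lattice of rank $4$, $5$, $6$ or $7$. For every $m$, at most $O(X^{3/4+\epsilon})$ real quadratic fields of discriminant up to $X$ admit a regular lattice of rank between $4$ and $m$. We also construct real quadratic fields that have regular lattices of rank $24$ while all their universal lattices have arbitrarily large rank.
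\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ denotes a totally real number field of degree $d\ge2$, with ring of integers $O_F$ and discriminant $\Delta_F$. For $S\subseteq F$, we write $S_+$ for the set of totally positive elements of $S$. A \emph{lattice of rank $m$} over $F$ is a finitely generated $O_F$-module $L$ spanning an $m$-dimensional totally positive definite quadratic $F$-space $(V,Q)$. We impose no integrality condition, so our results cover both classical and non-classical lattices. The completion of $L$ at a finite place $\grp$ is denoted by $L_\grp$. We call $L$ \emph{regular} if every $\alpha\in F_+$ that lies in $Q(L_\grp)$ for all $\grp$ lies in $Q(L)$. Equivalently, $L$ represents everything that its genus represents. We call $L$ \emph{universal} if $Q(L\smallsetminus\{0\})=O_{F,+}$. Universal lattices are regular.

Regular forms go back to Dickson \cite{Dickson}. Watson \cite{Watson} proved that there are finitely many similarity classes of regular ternary lattices over $\Q$, and Chan and Icaza \cite{CI} extended this to each fixed $F$. When $F$ varies, most work has concerned universal lattices. Kitaoka conjectured that only finitely many $F$ admit a universal ternary lattice, and Kala and Yatsyna \cite{KY} proved this for classical lattices in each fixed degree. Among real quadratic fields, only finitely many admit a universal lattice of rank at most $7$ by Kim, Kim and Park \cite{KKP}, while infinitely many admit one of rank $8$ by Kim \cite{Kim}. Blomer and Kala \cite{BK} showed that the minimal rank is unbounded. Kala, Yatsyna and \.Zmija \cite{KYZ} showed that it stays below a given bound only on a set of real quadratic fields of density zero.

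Kala and Park \cite{KP} took up the corresponding problem for regular lattices: how many fields admit a regular lattice of a given rank $m\ge4$? They obtained two partial answers for real quadratic fields.
\begin{enumerate}
\item[(a)] For $m\le7$, there are finitely many such fields \emph{of narrow class number one} \cite[Theorem~1.3]{KP}.
\item[(b)] For every $m$ such fields have density zero, \emph{provided that} the generalized Riemann hypothesis holds and that, for each $\eta>0$, the fields whose narrow class number exceeds $\Delta_F^\eta$ have density zero \cite[Theorem~1.2]{KP}.
\end{enumerate}
They also note that the underlying counting results rely on continued fractions, which have no suitable analogue in higher degree. Our first theorem removes from (a) the restrictions on both the class number and the degree.

\begin{thm}[Theorem~\ref{thm:finite}]\label{thm:A}
For every $d$, only finitely many totally real fields of degree $d$ admit a regular lattice of rank $4$, $5$, $6$ or $7$.
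\end{thm}

The proof applies equally to universal lattices of any rank at most $7$, so it contains the finiteness theorems of \cite{KY} and \cite{KKP}. Our second theorem makes (b) unconditional, with a power saving. Let $N_m(X)$ be the number of real quadratic fields $F$ with $\Delta_F\le X$ that admit a regular lattice of rank between $4$ and $m$.

\begin{thm}[Theorem~\ref{thm:count} and Corollary~\ref{cor:lower}]\label{thm:B}
For all $m\ge4$ and $\epsilon>0$, we have $N_m(X)\ll_{m,\epsilon}X^{3/4+\epsilon}$. In particular, these fields have density zero. If $m\ge8$, then $N_m(X)\gg X^{1/2}$ for large $X$.
\end{thm}

The lower bound is essentially Kim's construction. It shows that the rank $7$ in Theorem~\ref{thm:A} cannot be increased when $d=2$. The following notion explains how class numbers entered (a) and (b).

\begin{defn}
Let $\gra$ be a nonzero fractional $O_F$-ideal. A lattice $L$ is \emph{$\gra$-universal} if $Q(L\smallsetminus\{0\})=\gra_+$.
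\end{defn}

Such a lattice is regular, since $Q(L_\grp)\subseteq\gra_\grp$ for all $\grp$. Conversely, every regular lattice of rank at least $4$ contains an $\gra$-universal one for some $\gra$ by \cite[Theorem~1.1]{KP}. The narrow class of $\gra$ is not controlled, however. Kala and Park rescale $\gra$ to an integral ideal of small norm and then apply results on lattices that represent all totally positive multiples of a rational integer. Their hypotheses supply this ideal of small norm. The next theorem shows that the dependence on $\gra$ is real: regular lattices of bounded rank do not produce universal lattices of bounded rank.

\begin{thm}[Theorem~\ref{thm:example}]\label{thm:C}
For every $r$, infinitely many real quadratic fields admit a regular lattice of rank $24$ but no universal lattice of rank at most $r$.
\end{thm}

We therefore treat all ideal classes at once. A $\Z$-basis of $\gra$ identifies $\gra_+$ with the set of integer points of a simplicial cone in $\R^d$. We study the limits of these cones as $\Delta_F\to\infty$ with the rank bounded by $m$. The integer points of a limit cone are values of a single quadratic map from a free $\Z$-module of finite rank to $\Z^d$. The edges of the cone are joint eigenvalues of this map, so there are only countably many limit cones. Local obstructions force each edge to have multiplicity at least $3$, and at least $4$ if it is rational. For $m\le7$ we deduce that no limit cone is isolated, and Baire's theorem then shows that there are none. For $d=2$ and arbitrary $m$, countability confines the relevant quadratic irrationals to a set of box dimension at most $1/2+\epsilon$, where they can be counted.

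\begin{rem}
Our arguments use compactness. Unlike (a), Theorem~\ref{thm:A} comes with no explicit bound on the discriminant. We do not determine the true exponent in Theorem~\ref{thm:B} for $m\ge8$, and we do not treat regular ternary lattices.
\end{rem}

The sections are arranged as follows. Section~\ref{sec:prelim} recalls the reduction to $\gra$-universal lattices and introduces limit cones. Their structure is worked out in Section~\ref{sec:limit}. We prove Theorem~\ref{thm:A} in Section~\ref{sec:finite}, and the upper bound of Theorem~\ref{thm:B} in Section~\ref{sec:count}. Section~\ref{sec:examples} contains the constructions for the lower bound and for Theorem~\ref{thm:C}.

\section{Preliminaries on regular lattices and cones}\label{sec:prelim}

In this section we pass from regular lattices to ideals, and from ideals to cones. We write $B(x,y)\coloneqq Q(x+y)-Q(x)-Q(y)$. The first lemma is due to Kala and Park. We include a short proof, which like theirs iterates Watson's transformations.

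\begin{lem}[{\cite[Theorem~1.1]{KP}}]\label{lem:KP}
A regular lattice $L$ of rank $m\ge4$ contains an $\gra$-universal lattice of rank $m$ for some fractional ideal $\gra$.
\end{lem}

\begin{proof}
Fix a finite place $\grp$ with uniformizer $\pi$, and regard $\grp$ as an ideal of $O_{F_\grp}$. Put $L_\grp(j)\coloneqq\{x\in L_\grp\mid Q(x)\in\grp^j\}$. We claim that for some $j=j_\grp$ this set is an $O_{F_\grp}$-module with $Q(L_\grp(j))=\grp^j$.

Suppose that $N=L_\grp(j)$ is a module, as is the case for $j\ll0$. Then $\pi^{-j}Q$ induces a quadratic form $\bar Q$ on $N/\grp N$, with polar form $\bar B$. There are two cases.
\begin{enumerate}
\item[(i)] There are $x,y\in N$ with $\bar Q(x)=0$ and $\bar B(x,y)\ne0$. By Hensel's lemma, $c\mapsto\pi^{-j}Q(y+cx)$ maps $O_{F_\grp}$ onto itself, and the claim holds.
\item[(ii)] All zeros of $\bar Q$ lie in the radical of $\bar B$. Then they form a subspace, so its preimage $L_\grp(j+1)$ is again a module.
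\end{enumerate}
If (i) never occurs, then every $L_\grp(j)$ is a module, and so is the set of zeros of $Q$ in $L_\grp$. Thus $V_\grp$ contains no hyperbolic plane and is anisotropic. For large $j$, every $x\in V_\grp$ with $Q(x)\in\grp^j$ then lies in $L_\grp$. Quadratic forms in five variables over $F_\grp$ are isotropic \cite[\S63]{OM}, so $V_\grp$ represents all of $F_\grp$. This proves the claim.

For almost all $\grp$ we have $L_\grp(0)=L_\grp$, case (i) applies, and we take $j_\grp=0$. Put $\gra\coloneqq\prod\grp^{j_\grp}$. Then $L'\coloneqq\{x\in L\mid Q(x)\in\gra\}$ is an $O_F$-module of rank $m$. Every element of $\gra_+$ is represented by all the $L_\grp$, hence by $L$, hence by $L'$.
\end{proof}

By a \emph{cone} we mean a set
\[
C=\{x\in\R^d\mid \ell_1(x)>0,\dots,\ell_d(x)>0\},
\]
where $(\ell_1,\dots,\ell_d)$ is an ordered basis of linear forms, each taken up to a positive factor. Normalizing the $\ell_i$ to have length one identifies the set $\scrC$ of cones with an open subset of $(S^{d-1})^d$. Thus $\scrC$ is a locally compact metric space with an action of $\GL_d(\Z)$.

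Let $\sigma_1,\dots,\sigma_d$ be the real embeddings of $F$, in any order. A $\Z$-basis of a fractional ideal $\gra$ identifies $\gra$ with $\Z^d$ and turns the $\sigma_i$ into linear forms $\ell_i$. These define a cone $C$ with $C\cap\Z^d=\gra_+$. No $\ell_i$ vanishes at a nonzero integer point. The ratios of the coefficients of $\ell_i$ generate $\sigma_i(F)$, so any single $\ell_i$, up to scalars, determines $\Delta(C)\coloneqq\Delta_F$.

\begin{defn}
Fix $d$ and $m$. A cone is \emph{admissible} if it arises in this way from a pair $(F,\gra)$ for which there is an $\gra$-universal lattice of rank at most $m$. A \emph{limit cone} is a limit in $\scrC$ of admissible cones $C_n$ with $\Delta(C_n)\to\infty$. The set of limit cones is denoted by $\scrL(d,m)$.
\end{defn}

The set $\scrL(d,m)$ is closed in $\scrC$. The action of $\GL_d(\Z)$ only changes the basis of $\gra$, so it preserves admissibility and $\Delta(C)$.

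\begin{lem}\label{lem:nonempty}
Suppose that infinitely many fields of degree $d$ admit an $\gra$-universal lattice of rank at most $m$ for some $\gra$. Then $\scrL(d,m)\ne\emptyset$.
\end{lem}

\begin{proof}
Let $A$ be the group of positive diagonal matrices of determinant one. Embed $\gra$ in $\R^d$ by the $\sigma_i$, and scale it to covolume one. Its $A$-orbit is compact by Dirichlet's unit theorem. McMullen \cite{McM} proved that every compact $A$-orbit of lattices of covolume one contains a lattice whose shortest nonzero vectors span $\R^d$. These vectors have length at least $1$ by Hadamard's inequality. By Mahler's criterion, this lattice has a basis in a compact subset of $\GL_d(\R)$ that depends only on $d$.

Since $A$ only rescales the $\sigma_i$, it follows that $\gra$ has a basis whose cone lies in a fixed compact subset of $\scrC$. The discriminants of infinitely many fields are unbounded, so a subsequence of these cones converges to a limit cone.
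\end{proof}

\section{Limit cones via integral quadratic maps}\label{sec:limit}

In this section we show that the edges of a limit cone are algebraic, and we bound their multiplicities. Fix $C\in\scrL(d,m)$ and admissible cones $C_n\to C$ with $\Delta(C_n)\to\infty$. Write $\ell_{i,n}\to\ell_i$ for the defining forms. Fix also a linear form $\lambda$ with integer coefficients that is a combination of the $\ell_i$ with positive coefficients.

\begin{prop}\label{prop:limit}
After passing to a subsequence, there are a free $\Z$-module $M$ of finite rank and a quadratic map $q\colon M\to\Z^d$ with the following properties.
\begin{enumerate}
\item The form $\lambda\circ q$ is positive definite on $M_\R\coloneqq M\otimes\R$.
\item For all large $n$ and all $i$, the form $\ell_{i,n}\circ q$ on $M_\R$ is positive semidefinite of rank at most $m$. In particular, $\ell_i\circ q$ is positive semidefinite.
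\item Every point of $\Z^d$ that lies in $C_n$ for all large $n$ belongs to $q(M)$. In particular, $C\cap\Z^d\subseteq q(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(L_n,Q_n)$ be an $\gra_n$-universal lattice of rank at most $m$ that makes $C_n$ admissible. Through the chosen basis of $\gra_n$, both $Q_n$ and its polar form $B_n$ take values in $\Z^d$. The form $\ell_{i,n}\circ Q_n$ on $L_n\otimes_\Z\R$ is a positive multiple of $\sigma_i\circ Q_n$, so it is positive semidefinite of rank at most $m$.

By a diagonal argument, we may assume that each point of $\Z^d$ lies either in all but finitely many $C_n$ or in only finitely many. Let $\Pi$ be the set of points of the first kind. For $p\in\Pi$ and large $n$, choose $v_n(p)\in L_n$ with $Q_n(v_n(p))=p$. The Cauchy--Schwarz inequality gives
\[
\ell_{i,n}\bigl(B_n(v_n(p),v_n(p'))\bigr)^2\le4\,\ell_{i,n}(p)\,\ell_{i,n}(p')\qquad(1\le i\le d).
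\]
For fixed $p,p'$, the integer vectors $B_n(v_n(p),v_n(p'))$ are therefore bounded. After a second diagonal argument, each of these sequences is eventually constant.

Let $N$ be the free abelian group with basis $(e_p)_{p\in\Pi}$. Define $q\colon N\to\Z^d$ by
\[
q\Bigl(\sum c_pe_p\Bigr)\coloneqq Q_n\Bigl(\sum c_pv_n(p)\Bigr)\qquad\text{for }n\text{ large}.
\]
On a finitely generated subgroup of $N$, one bound on $n$ suffices for all elements. On such a subgroup, $\ell_{i,n}\circ q$ is thus semidefinite of rank at most $m$ for large $n$. The same follows for $\ell_i\circ q$, so $\lambda\circ q$ is semidefinite of rank at most $dm$ there.

The subgroup $N^0\coloneqq\{x\in N\mid\lambda(q(x))=0\}$ lies in the radical of every $\ell_i\circ q$. Hence $q$ descends to $M\coloneqq N/N^0$. This group is torsion-free of rank at most $dm$, and $\lambda\circ q$ is a positive definite $\Z$-valued form on it. If $M_0\subseteq M$ is finitely generated of full rank, then $M$ lies in the dual lattice of $M_0$ for the polar form of $\lambda\circ q$. So $M$ is finitely generated, and (1)--(3) follow.
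\end{proof}

Keep this subsequence. Let $b$ be the polar map of $q$, and put $\beta\coloneqq\lambda\circ b$. For $\rho\in\R^d$ define
\[
U_\rho\coloneqq\{v\in M_\R\mid b(v,w)=\beta(v,w)\rho\text{ for all }w\in M_\R\},\qquad\mu_\rho\coloneqq\dim U_\rho.
\]
The \emph{edges} of $C$ are the vectors $\rho_1,\dots,\rho_d$ determined by $\lambda(\rho_j)=1$ and $\ell_i(\rho_j)=0$ for $i\ne j$. They form a basis of $\R^d$.

\begin{lem}\label{lem:edges}
\begin{enumerate}
\item We have $\mu_{\rho_j}>0$, and the coordinates of $\rho_j$ are totally real algebraic numbers.
\item Let $\Omega\subset\R^d$ be the finite set of all Galois conjugates of the edges. For large $n$ and all $i$, we have $\ell_{i,n}(\rho)\ge0$ for every $\rho\in\Omega$, and
\begin{equation}\label{eq:rank}
\sum_{\rho\in\Omega,\ \ell_{i,n}(\rho)\ne0}\mu_\rho\le m.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Write the $k$-th coordinate of $b(v,w)$ as $\beta(T_kv,w)$. The operators $T_1,\dots,T_d$ are defined over $\Q$ and are self-adjoint for the inner product $\beta$. The space $U_\rho$ is their joint eigenspace whose eigenvalues are the coordinates of $\rho$. So if $U_\rho\ne0$, these coordinates are totally real algebraic numbers, and every conjugate of $\rho$ has the same multiplicity $\mu_\rho$.

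Put $\ell_j'\coloneqq\sum_{i\ne j}\ell_i$. Each $\ell_i\circ q$ is semidefinite, so $v$ lies in the radical of $\ell_j'\circ q$ if and only if $b(v,M_\R)\subseteq\R\rho_j$. Therefore
\begin{equation}\label{eq:radical}
U_{\rho_j}=\operatorname{rad}(\ell_j'\circ q).
\end{equation}
There are infinitely many points of $C\cap\Z^d$ on which $\ell'_j$ is bounded: take $x_0\in C$ far from the boundary, and round the points $x_0+t\rho_j$ with $t\ge0$. All of them lie in $q(M)$. Hence $\ell_j'\circ q$ is not definite, which proves (1).

Distinct spaces $U_\rho$ are orthogonal for $\beta$, hence for $b$. On $U_\rho$ we have $q(v)=\lambda(q(v))\rho$. The restriction of $\ell_{i,n}\circ q$ to $\bigoplus_{\rho\in\Omega}U_\rho$ is thus the orthogonal sum of the forms $\ell_{i,n}(\rho)\cdot(\lambda\circ q)|_{U_\rho}$. Now (2) follows from Proposition~\ref{prop:limit}(2).
\end{proof}

A cone is determined by its edges, so we obtain the following.

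\begin{cor}\label{cor:countable}
The set $\scrL(d,m)$ is countable for all $d$ and $m$.
\end{cor}

\begin{prop}\label{prop:mult}
Every $\rho\in\Omega$ satisfies $\mu_\rho\ge3$. If $\rho\in\Omega\cap\Q^d$, then $\mu_\rho\ge4$.
\end{prop}

\begin{proof}
We may assume that $\rho=\rho_j$ is an edge. Let $E\subset\R$ be the field generated by its coordinates, and let $\sigma$ run over the real embeddings of $E$. The $E$-vector space $U\coloneqq U_\rho\cap(M\otimes E)$ has dimension $\mu_\rho$. It carries the totally positive definite quadratic form $h\coloneqq\lambda\circ q$. We claim that
\begin{equation}\label{eq:claim}
h\text{ represents every element of }E_+.
\end{equation}

Put $W\coloneqq\bigoplus_\sigma U_{\sigma\rho}$. The $\Q$-linear map $\iota(x)\coloneqq\sum_\sigma\sigma(x)$ embeds $U$ into $W\cap(M\otimes\Q)$. Comparing dimensions, we see that $W$ is defined over $\Q$ and that $\iota(U)=W\cap(M\otimes\Q)$. Define $\tau\colon E\to\Q^d$ by $\tau(\alpha)\coloneqq\sum_\sigma\sigma(\alpha)\,\sigma\rho$. Then
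\begin{equation}\label{eq:tau}
q(\iota(x))=\tau(h(x)),\quad\lambda(\tau(\alpha))=\Tr_{E/\Q}(\alpha),\quad\ell'_j(\tau(\alpha))=\sum_{\sigma\ne\id}\sigma(\alpha)\,\ell'_j(\sigma\rho).
\end{equation}
For $\sigma\neq\id$, the vector $\sigma\rho$ lies in the closure of $C$ by Lemma~\ref{lem:edges}(2). It satisfies $\lambda(\sigma\rho)=1$ and differs from $\rho$, so $\ell'_j(\sigma\rho)>0$. Choose an integer $D\ge1$ such that
\[
h(\iota^{-1}(M))\subseteq D^{-1}O_E\qquad\text{and}\qquad\tau(DO_E)\subseteq\Z^d.
\]
As $W$ is rational, the points of $M\smallsetminus W$ stay at a distance bounded below from $W\supseteq U_\rho$. By \eqref{eq:radical}, the form $\ell'_j\circ q$ has a positive lower bound on $M\smallsetminus W$.

Let $\eta>0$ be small, and let $\alpha\in DO_E$ be totally positive with $\sigma(\alpha)<\eta$ for all $\sigma\ne\id$. The integer vector $\tau(\alpha)$ is nonzero, and $\ell_{i,n}(\tau(\alpha))\ge0$ for large $n$ by Lemma~\ref{lem:edges}(2). No $\ell_{i,n}$ vanishes at a nonzero integer point, so $\tau(\alpha)\in C_n$ for large $n$. Hence $\tau(\alpha)=q(v)$ for some $v\in M$.

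By \eqref{eq:tau} we have $\ell'_j(q(v))=O(\eta)$, with a constant independent of $\alpha$. For small $\eta$ this forces $v\in W$, say $v=\iota(x)$. Thus $\tau(h(x))=\tau(\alpha)$. Applying $\ell'_j$ gives $\sigma(h(x))=O(\eta)$ for $\sigma\ne\id$. Applying $\lambda$ shows that $h(x)$ and $\alpha$ have the same trace. So all conjugates of $h(x)-\alpha\in D^{-1}O_E$ are $O(\eta)$, and $h(x)=\alpha$ once $\eta$ is small enough.

Every element of $E_+$ becomes such an $\alpha$ after multiplication by a square. Indeed, first multiply it into $DO_E$ by the square of an integer. If $E\ne\Q$, multiply further by a large even power of a unit $u$ with $|\sigma(u)|<1$ for all $\sigma\ne\id$, which exists by Dirichlet's theorem. This proves \eqref{eq:claim}.

By weak approximation, $E_+$ meets every square class of every nonarchimedean completion $E_\grp$. So $h$ represents all of $E_\grp^\times$ over $E_\grp$. This excludes $\mu_\rho=1$. If $\mu_\rho=2$, then $-\det h$ is negative. It is thus a nonsquare in $E$, and hence in some $E_\grp$. There $h$ is a multiple of the norm form of a quadratic field extension, and it misses one of the two norm cosets. Finally, suppose that $E=\Q$ and $\mu_\rho=3$. By Hilbert reciprocity $h$ is anisotropic over some $\Q_p$, and there it does not represent $-\det h$.
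\end{proof}

\section{The finiteness theorem in rank at most seven}\label{sec:finite}

In this section we combine the rank inequality \eqref{eq:rank} with the multiplicity bounds. The proof uses units to magnify a small perturbation, a device familiar from the isolation theorems of Cassels and Swinnerton-Dyer \cite{CSD}.

\begin{prop}\label{prop:perfect}
If $m\le7$, then $\scrL(d,m)$ has no isolated point.
\end{prop}

\begin{proof}
Let $C\in\scrL(d,m)$, and keep the notation of Section~\ref{sec:limit}. Passing to a further subsequence, we assume that the sets
\[
\Omega_i\coloneqq\{\rho\in\Omega\mid\ell_{i,n}(\rho)\ne0\}
\]
do not depend on $n$. We have $\rho_i\in\Omega_i$. Moreover, $|\Omega_i|\le2$ by \eqref{eq:rank} and Proposition~\ref{prop:mult}.

We first show that $\Omega=\{\rho_1,\dots,\rho_d\}$. Fix $i$. Since $\Delta(C_n)\to\infty$, the forms $\ell_{i,n}$ are not all proportional. They all vanish on $\Omega\smallsetminus\Omega_i$, so this set spans a space of dimension at most $d-2$. But $\Omega$ spans $\R^d$. It follows that $|\Omega_i|=2$ and that $\rho_i$ is not in the span of $\Omega\smallsetminus\{\rho_i\}$. Now suppose that some $\rho\in\Omega$ is not an edge. Write it in the basis of edges and pick an $i$ with nonzero coefficient. Then $\rho_i$ lies in the span of $\Omega\smallsetminus\{\rho_i\}$, a contradiction.

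Thus the set of edges is Galois stable, and $\Omega_1=\{\rho_1,\rho_k\}$ for some $k\ne1$. These two edges are not both rational, since \eqref{eq:rank} would then give $m\ge8$. Let $\rho\in\Omega_1$ be irrational, and let $E$ be the field generated by its coordinates. Choose a totally positive unit $u\in E$ with $u>1>\sigma(u)$ for all $\sigma\ne\id$. Let $\gamma$ be the linear map that multiplies each $\sigma\rho$ by $\sigma(u)$ and fixes the remaining edges.

The map $\gamma$ is Galois invariant, so $\gamma\in\GL_d(\Q)$. Its eigenvalues are algebraic units, so it is an automorphism of the lattice $\Z[\gamma]\Z^d$, which contains $\Z^d$ with finite index. Replacing $u$ by a power, we may assume that $\gamma\in\GL_d(\Z)$. Write $\gamma\rho_i=\gamma_i\rho_i$. All $\gamma_i$ are positive, and only the one belonging to $\rho$ exceeds $1$. So $\gamma_1\ne\gamma_k$. Inverting $\gamma$ if necessary, we assume that $\gamma_1>\gamma_k$.

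Rescale the forms of $C_n$ so that
\[
\ell_{i,n}=\ell_i+\sum_{j\ne i}t_{ij,n}\,\ell_j,\qquad t_{ij,n}\to0.
\]
Here $t_{1k,n}\ne0$, because $\rho_k\in\Omega_1$. For an integer $s\ge0$, the cone $\gamma^sC_n$ is admissible with the same discriminant as $C_n$. It is defined by the forms
\[
\ell_i+\sum_{j\ne i}t_{ij,n}(\gamma_i/\gamma_j)^s\ell_j.
\]
Put $\delta_n(s)\coloneqq\max_{i\ne j}|t_{ij,n}|(\gamma_i/\gamma_j)^s$ and $G\coloneqq\max_{i,j}\gamma_i/\gamma_j$. Then $\delta_n(0)\to0$ as $n\to\infty$. For fixed $n$, we have $\delta_n(s+1)\le G\delta_n(s)$, and $\delta_n(s)\to\infty$ as $s\to\infty$.

Fix a small $\eta>0$. For each large $n$ there is an $s_n$ with $\eta\le\delta_n(s_n)\le G\eta$. A subsequence of the cones $\gamma^{s_n}C_n$ converges to a cone $C_\eta$ defined by forms
\[
\ell_i+\sum_{j\ne i}t_{ij}\ell_j,\qquad\eta\le\max_{i\ne j}|t_{ij}|\le G\eta.
\]
These forms are independent because $\eta$ is small. So $C_\eta\in\scrL(d,m)$ and $C_\eta\ne C$, while $C_\eta\to C$ as $\eta\to0$.
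\end{proof}

\begin{thm}\label{thm:finite}
For every $d$, only finitely many totally real fields of degree $d$ admit an $\gra$-universal lattice of rank at most $7$ for some $\gra$. In particular, only finitely many admit a regular lattice of rank $4$, $5$, $6$ or $7$.
\end{thm}

\begin{proof}
Otherwise $\scrL(d,7)$ is nonempty by Lemma~\ref{lem:nonempty}. It is locally compact, being closed in $\scrC$, and it is countable by Corollary~\ref{cor:countable}. By Baire's theorem it has an isolated point, which contradicts Proposition~\ref{prop:perfect}. The second assertion follows from Lemma~\ref{lem:KP}.
\end{proof}

\section{The counting theorem for real quadratic fields}\label{sec:count}

In this section $d=2$ and $m$ is arbitrary. The only input from Section~\ref{sec:limit} is Corollary~\ref{cor:countable}. We regard each real quadratic field as a subfield of $\R$, and write $x'$ for the conjugate of $x$.

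Call a quadratic irrational $x$ \emph{reduced} if $0<x<1$ and $x'<-1$. By classical reduction theory, every fractional ideal of $F$ has the form $\kappa(\Z+\Z x)$ with $\kappa\in F^\times$ and $x$ reduced. Let $\scrS$ be the set of all reduced $x$ that arise in this way from ideals $\gra$ having an $\gra$-universal lattice of rank at most $m$. Let $\scrS(Y)$ be the subset where $\Delta_F>Y$. It is stable under both of the maps
\begin{equation}\label{eq:maps}
x\mapsto1/x-\lfloor1/x\rfloor\qquad\text{and}\qquad x\mapsto x^*\coloneqq-1/x'.
\end{equation}
Indeed, both preserve reducedness. The first replaces $\Z+\Z x$ by a multiple of itself. The second replaces it by a multiple of its conjugate, and the conjugate of an $\gra$-universal lattice is $\gra'$-universal.

The basis $(\kappa,\kappa x)$ gives a cone whose forms have coefficient vectors $\pm(1,x)$ and $\pm(x^*,-1)$. Such cones lie in a compact subset of $\scrC$. Hence each point $z$ of the compact set
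\[
Z\coloneqq\bigcap_Y\overline{\scrS(Y)}\subseteq[0,1]
\]
comes from a limit cone with first form $\pm(1,z)$. By Corollary~\ref{cor:countable}, $Z$ is countable.

The exponent $1/2$ in the next proposition is the contribution of large partial quotients. It appears for the same reason in Good's dimension theorem \cite{Good}, and in the entropy bound in the cusp of Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV}.

\begin{prop}\label{prop:cover}
For every $s>1/2$ there is a $Y$ such that, for all $0<\delta\le1$, the set $\scrS(Y)$ can be covered by $O_{m,s}(\delta^{-s})$ intervals of length $\delta$.
\end{prop}

\begin{proof}
For a word $w=(a_1,\dots,a_r)$ of positive integers, put
\[
\varphi_w(y)\coloneqq[0;a_1,\dots,a_{r-1},a_r+y],\qquad y\in[0,1].
\]
Let $\den w$ be the denominator of $\varphi_w(0)$. The empty word gives the identity map and has denominator $1$. We use the standard estimates
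\begin{equation}\label{eq:cf}
|\varphi_w(y)-\varphi_w(z)|\le\frac{|y-z|}{\den w^2},\qquad\den w\den u\le\den{wu}\le2\den w\den u.
\end{equation}

Enumerate $Z$ as $z_1,z_2,\dots$. For each $\nu$ we choose a set $\mathcal W_\nu$ of nonempty words such that
\begin{enumerate}
\item[(i)] the continued fraction of every irrational in some neighbourhood of $z_\nu$ in $[0,1]$ begins with a word of $\mathcal W_\nu$;
\item[(ii)] $\sum_{u\in\mathcal W_\nu}\den u^{-2s}\le2^{-\nu-1}$;
\item[(iii)] $|y-z_\nu|\ll_\nu\den u^{-1}$ for all $u\in\mathcal W_\nu$ and $y\in\varphi_u([0,1])$.
\end{enumerate}
If $z_\nu$ is irrational, one long initial segment of its expansion suffices. If $z_\nu$ is rational, take all words $(v,a)$ with $a\ge a_0$, where $v$ runs over the one or two words with $\varphi_v(0)=z_\nu$. Then (i) holds, and (iii) follows from \eqref{eq:cf}. Condition (ii) holds for large $a_0$ because $2s>1$.

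Finitely many of the open neighbourhoods in (i) cover $Z$. By compactness they cover $\scrS(Y)$ for some $Y$. Let $\mathcal W$ be the union of the corresponding sets $\mathcal W_\nu$, and let $Z_0$ be the finite set of the corresponding points $z_\nu$. The first map in \eqref{eq:maps} shifts continued fractions and preserves $\scrS(Y)$. So the expansion of each $x\in\scrS(Y)$ is an infinite concatenation of words of $\mathcal W$. The set $\mathcal W^*$ of finite concatenations satisfies
\[
\sum_{w\in\mathcal W^*}\den w^{-2s}\le\sum_{r\ge0}2^{-r}=2.
\]

Put $R\coloneqq\delta^{-1/2}$. Given $x\in\scrS(Y)$, its expansion begins with some $wu$, where $w\in\mathcal W^*$, $u\in\mathcal W$ and $\den w\le R<\den{wu}$. Then $\den u>R/(2\den w)$. By (iii) and \eqref{eq:cf}, there is a $z\in Z_0$ with
\[
|x-\varphi_w(z)|\ll\frac1{\den w^2\den u}\ll\frac1{R\den w}.
\]
For fixed $w$, these points $x$ are covered by $O(R/\den w)$ intervals of length $R^{-2}$. The total number of intervals is therefore
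\[
\ll\sum_{w\in\mathcal W^*,\ \den w\le R}\frac R{\den w}\le\sum_{w\in\mathcal W^*}\Bigl(\frac R{\den w}\Bigr)^{2s}\le2\delta^{-s}.\qedhere
\]
\end{proof}

Next we count quadratic irrationals in a set of small box dimension. As in the determinant method \cite{HB}, the point is that rational points of bounded height in a small box lie on a common line.

\begin{lem}\label{lem:points}
Suppose that $S\subseteq[0,1]$ can be covered by $O(\delta^{-s})$ intervals of length $\delta$ for all $0<\delta\le1$, and let $H\ge2$. Then there are $O(H^{3s}\log H)$ reduced $x$ with $x,x^*\in S$ whose primitive minimal polynomial over $\Z$ has all coefficients at most $H$ in absolute value.
\end{lem}

\begin{proof}
To such an $x$ attach the point $\xi\coloneqq(x,x^*)\in S^2$ and the coefficient vector $\bff\in\Z^3$ of its minimal polynomial. This polynomial is proportional to $(T-x)(x^*T+1)$. Hence
\[
\bff=t\,\Phi(\xi),\qquad\text{where }\Phi(x,y)\coloneqq(y,\,1-xy,\,-x).
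\]
The map $\Phi$ is Lipschitz and nowhere zero on $[0,1]^2$, so $|t|\ll H$. Distinct $x$ give non-proportional vectors $\bff$, since $x$ is the only positive root.

The lattice $\bff^\perp\cap\Z^3$ has covolume $|\bff|$. By Minkowski's theorem it contains a primitive vector $\bfg$ with $|\bfg|\ll H^{1/2}$. Fix such a $\bfg$ for each $x$. There are $O(\log H)$ dyadic ranges $K\le|\bfg|<2K$, and it suffices to bound the number of $x$ in each range by $O(H^{3s})$.

Divide $[0,1]$ into $\lceil cHK\rceil$ equal \emph{coarse} intervals. Divide each of these into $\lceil H/K^2\rceil$ equal \emph{fine} intervals. Here $c$ is a large absolute constant. Since $K\ll H^{1/2}$, the fine intervals have length $\asymp K/H^2$, and this length is at most $K/(cH^2)$.

Consider the points of our dyadic range that lie in one coarse square $I\times J$. Fix one of them, $\xi_0$, with its vector $\bfg=(g_1,g_2,g_3)$. For any other such point $\xi$,
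\[
|\bfg\cdot\bff|=|t|\,\bigl|\bfg\cdot(\Phi(\xi)-\Phi(\xi_0))\bigr|\ll HK|\xi-\xi_0|\ll c^{-1}.
\]
So $\bfg\cdot\bff=0$ for all of them. If $\xi_1\ne\xi_2$ are two of these points, then $\bff_1\times\bff_2$ is a nonzero integer multiple of $\bfg$. Consequently
\[
K\le|\bff_1\times\bff_2|\ll H^2|\xi_1-\xi_2|,
\]
and $\xi_1,\xi_2$ lie in different fine squares.

The relation $\bfg\cdot\Phi(x,y)=0$ reads $(g_1-g_2x)y=g_3x-g_2$. Here $g_1-g_2x\ne0$, because $x$ is irrational and $\bfg\ne0$. So our points lie on at most two monotone arcs. Let $n_I$ be the number of fine intervals in $I$ that meet $S$. Along a monotone arc, each successive point enters a new fine column or a new fine row. Hence $I\times J$ contains at most $2(n_I+n_J)$ of our points.

There are $O((HK)^s)$ coarse intervals meeting $S$, and $\sum_In_I\ll(H^2/K)^s$. Summing over the pairs $I,J$ that both meet $S$ gives
\[
\sum_{I,J}2(n_I+n_J)\ll(HK)^s(H^2/K)^s=H^{3s}.\qedhere
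\]
\end{proof}

\begin{thm}\label{thm:count}
For all $m\ge4$ and $\epsilon>0$, we have $N_m(X)\ll_{m,\epsilon}X^{3/4+\epsilon}$.
\end{thm}

\begin{proof}
Fix $s>1/2$, and take $Y$ from Proposition~\ref{prop:cover}. Let $F$ be a field counted by $N_m(X)$ with $\Delta_F>Y$. By Lemma~\ref{lem:KP} we have $F=\Q(x)$ for some $x\in\scrS(Y)$, and then $x^*\in\scrS(Y)$ as well.

Since $\Z+\Z x$ is a fractional $O_F$-ideal, the primitive minimal polynomial $a(T-x)(T-x')$ has discriminant $\Delta_F$. Thus $|a|(x-x')=\sqrt{\Delta_F}$. Each of $1$, $|x+x'|$ and $|xx'|$ is less than $x-x'$, so all coefficients are at most $\sqrt X$ in absolute value. Lemma~\ref{lem:points} gives $N_m(X)\ll X^{3s/2}\log X$ for $X\ge4$. Now take $s$ close to $1/2$.
\end{proof}

\section{Comparison with universal lattices}\label{sec:examples}

In this section we construct regular lattices of small rank over real quadratic fields. The following lemma adapts the construction of Kim \cite{Kim} to an arbitrary ideal.

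\begin{lem}\label{lem:construct}
Let $\gra$ be a fractional ideal of a real quadratic field $F$. Let $(\alpha_j)_{j\in\Z}$ be elements of $\gra_+$ such that any two consecutive ones form a $\Z$-basis of $\gra$. Suppose that $\alpha_{j+e}=\varepsilon\alpha_j$ for all $j$, where $e\ge1$ and $\varepsilon\ne1$ is a unit. Then there is an $\gra$-universal lattice of rank $8e$.
\end{lem}

\begin{proof}
Let $L$ be the orthogonal sum of the diagonal lattices $\langle\alpha_j,\alpha_j,\alpha_j,\alpha_j\rangle$ for $0\le j<2e$. Its nonzero values lie in $\gra_+$. Since $\alpha_{j+2e}=\varepsilon^2\alpha_j$, any $2e$ consecutive indices give an isometric lattice.

Let $\alpha\in\gra_+$. The ratios $\alpha_j/\alpha_j'$ tend to $0$ at one end of $\Z$ and to $\infty$ at the other. So $\alpha/\alpha'$ lies between two consecutive ratios. Then $\alpha=a\alpha_j+b\alpha_{j+1}$ with integers $a,b\ge0$, and $L$ represents $\alpha$ by Lagrange's four-square theorem.
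\end{proof}

\begin{cor}\label{cor:lower}
If $m\ge8$, then $N_m(X)\gg X^{1/2}$ for large $X$.
\end{cor}

\begin{proof}
For a positive proportion of the odd integers $t\ge3$, both $t-2$ and $t+2$ are squarefree. For such $t$, the field $F=\Q(\sqrt{t^2-4})$ has discriminant $t^2-4$, and $O_F=\Z+\Z\varepsilon$ with $\varepsilon=(t+\sqrt{t^2-4})/2$. Apply Lemma~\ref{lem:construct} with $\alpha_j=\varepsilon^j$.
\end{proof}

In the last theorem, we bound the rank of universal lattices by counting vectors of value one under a positive linear functional. This method is due to Yatsyna \cite{Yat} and to Kala and Tinkov\'a \cite{KT}.

\begin{thm}\label{thm:example}
For every $r$, infinitely many real quadratic fields admit a regular lattice of rank $24$ but no universal lattice of rank at most $r$.
\end{thm}

\begin{proof}
Fix an odd prime $p\ge4^r$, and put $c\coloneqq p+2$. For $k\ge1$ put
\[
n\coloneqq pk-1,\qquad\Delta\coloneqq n(c^2n+4)=p\,(pk-1)(c^2k-c-2).
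\]
Take $k$ even with $k\not\equiv1\pmod p$. Then the three factors on the right are odd and pairwise coprime. Both linear polynomials in $k$ are primitive, so by the usual sieve they are simultaneously squarefree for infinitely many such $k$. For these $k$, the field $F=\Q(\sqrt\Delta)$ has discriminant $\Delta$, and
\[
O_F=\Z+\Z\omega,\qquad\omega\coloneqq\frac{cn+\sqrt\Delta}2,\qquad\omega\omega'=-n.
\]
The element $\varepsilon\coloneqq1+c\omega$ has norm $1$ and trace $c^2n+2$, so it is a totally positive unit.

We first construct the regular lattice. Let $(b_j)_{j\in\Z}$ have period $3$, with $b_1=b_2=c-1$ and $b_3=ck-1$. Put
\[
A(b)\coloneqq\begin{pmatrix}0&-1\\1&b\end{pmatrix},\qquad P\coloneqq A(b_1)A(b_2)A(b_3).
\]
Then $\det P=1$ and $\Tr P=b_1b_2b_3-b_1-b_2-b_3=c^2n+2$. So there is an irrational $\alpha_1\in F$ with $(\alpha_0,\alpha_1)P=\varepsilon(\alpha_0,\alpha_1)$, where $\alpha_0\coloneqq1$. Moreover, $P\equiv A(-1)^3=1\pmod c$. Hence $\gra\coloneqq\Z\alpha_0+\Z\alpha_1$ is stable under $\omega=(\varepsilon-1)/c$, so it is a fractional $O_F$-ideal.

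Extend $\alpha_0,\alpha_1$ in both directions by $\alpha_{j-1}+\alpha_{j+1}=b_j\alpha_j$. Consecutive terms form bases of $\gra$, and $\alpha_{j+3}=\varepsilon\alpha_j$. Under either real embedding, $\alpha_j$ thus tends to $0$ at one end of $\Z$. If two consecutive terms had opposite signs, then $|\alpha_j|$ would increase in both directions away from them, because all $b_j\ge2$. So every $\alpha_j$ has the sign of $\alpha_0$ under both embeddings, and is totally positive. Lemma~\ref{lem:construct} now gives an $\gra$-universal, hence regular, lattice of rank $24$.

Next let $(L,Q)$ be a universal lattice of rank $m$ over $F$. Define $\psi\colon O_F\to\Z$ by $\psi(a+b\omega)\coloneqq a$. Since $\omega>0>\omega'$, the identity
\[
\psi(\alpha)=\frac{\omega\alpha'-\omega'\alpha}{\omega-\omega'}
\]
shows that $\psi\circ Q$ is a positive definite $\Z$-valued form on $L\simeq\Z^{2m}$. The elements $1+j\omega$ with $0\le j\le c$ lie on the segment from $1$ to $\varepsilon$, so they are totally positive. Choose $v_j\in L$ with $Q(v_j)=1+j\omega$. Then $\psi(Q(v_j))=1$, and $v_i\ne\pm v_j$ for $i\ne j$.

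If $v_i\equiv v_j\pmod{2L}$ with $i\neq j$, then the values of $\psi\circ Q$ at $(v_i\pm v_j)/2$ would be two positive integers with sum $1$. So the $v_j$ are distinct modulo $2L$. It follows that $4^m\ge c+1>4^r$, and hence $m>r$.
\end{proof}

\end{document}
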